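\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GO}{\operatorname{GO}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\sR}{{}^*\!R}
\newcommand{\tw}[1]{{}^{#1}\!}
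\let\eps=\epsilon
\let\la=\lambda

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{conjA}[thmA]{Conjecture}
\newtheorem{corA}[thmA]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Picky Conjecture by counting]{The Picky Conjecture for groups of
Lie type:\\ a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Malle and Schaeffer Fry proved the Picky Conjecture for groups of Lie type at
non-defining primes. We give a shorter proof of their two main theorems, free
of machine computation. For abelian Sylow subgroups the conjecture follows by a
short induction from the numerical McKay equality for Levi subgroups. For the
primes $2$ and $3$, counting and the orthogonality relations replace the
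computation of picky elements and character tables.
\end{abstract}

\maketitle

\section{Introduction}

The McKay Conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS26}, compares
the character degrees of a finite group with those of a Sylow normaliser. The
Picky Conjecture of Moret\'o and Rizo asks for a comparison of character values.
Malle and Schaeffer Fry \cite{MSF} established it for groups of Lie type in
non-defining characteristic, and the purpose of this paper is to simplify the
proof.

Fix a prime $\ell$. An $\ell$-element $x$ of a finite group $G$ is \emph{picky}
if exactly one Sylow $\ell$-subgroup contains it. We always call that subgroup
$P$, and put $N:=N_G(P)$. The set of $\chi\in\Irr(G)$ with $\chi(x)\ne0$ is
denoted $\Irr^x(G)$.

\begin{conjA}[Picky Conjecture, {\cite[Conj.~A]{M26}}]
If $x\in G$ is picky, some bijection $f:\Irr^x(G)\to\Irr^x(N)$ satisfies
$\chi(1)_\ell=f(\chi)(1)_\ell$ and $\QQ(\chi(x))=\QQ(f(\chi)(x))$ for all
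$\chi$.
\end{conjA}

As in \cite{MSF}, the \emph{Picky+ Conjecture} also requires
$\chi(x)_\ell=f(\chi)(x)_\ell$, where $\alpha_\ell$ is the
$[\QQ(\alpha):\QQ]$th root of the $\ell$-part of the norm of $\alpha$. The
\emph{Strong Picky Conjecture} requires $\chi(x)=\pm f(\chi)(x)$. The strong form
is known for symmetric groups \cite{MM} and, for odd $\ell$, for $\ell$-solvable
groups \cite{MNR}. A counterexample to the general conjecture, announced by
Rossi, is reported in \cite{MSF}.

Let $\bG$ be simple and simply connected in characteristic $p$, let $F$ be a
Steinberg map, and let $G=\bG^F$. We reprove both main theorems of \cite{MSF}.

\begin{thmA}\label{thm:odd}
The Picky+ Conjecture holds for $G$ at every odd prime $\ell\ne p$.
\end{thmA}

\begin{thmA}\label{thm:even}
If $p$ is odd, the Strong Picky Conjecture holds for $G$ at $\ell=2$.
\end{thmA}

For abelian $P$, the proof in \cite{MSF} shows that $\chi(x)$ is a rational
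multiple of an orbit sum of linear characters of $P$. Its difficult step is to
follow the orbit through the McKay bijection of Malle and Sp\"ath. This uses the
commutation of Jordan decomposition with Lusztig induction, regular embeddings,
and extension maps in each type. We keep the orbit sums and drop the bijection.
It is enough that each orbit occurs equally often for $G$ and for $N$, and this
follows from the McKay equality by induction over Levi subgroups.

For non-abelian $P$, the proof in \cite{MSF} determines the picky elements and
compares character tables, in some thirty groups by computer. We start from the
same list of groups for $\ell=3$, due to Malle \cite{Ma25}, and need no list for
$\ell=2$. The recurring argument is that the sum of all $|\chi(x)|^2$ is
$|C_G(x)|=|C_N(x)|$, so that once the expected values have been found there is
no room for others.

\begin{corA}\label{cor:quot}
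Theorems \ref{thm:odd} and \ref{thm:even} hold for $G/Z$ whenever $Z\le Z(G)$.
\end{corA}

The corresponding corollary in \cite{MSF} also covers the finitely many
exceptional covering groups and the Tits group. We do not treat those.

Section~\ref{sec:ab} deals with abelian Sylow subgroups, Suzuki and Ree groups
included. Section~\ref{sec:tori} compares $G$ with the normaliser of a Sylow
torus when $\ell\le3$. Theorem~\ref{thm:odd} is completed in
Section~\ref{sec:3}, and Theorem~\ref{thm:even} and Corollary~\ref{cor:quot} in
Section~\ref{sec:2}.

\section{Abelian Sylow subgroups}\label{sec:ab}

We write $k_0(X):=|\Irr_{\ell'}(X)|$. The McKay theorem \cite{CS26} states that
$k_0(X)=k_0(N_X(P))$ for every finite group $X$ with Sylow $\ell$-subgroup $P$.
In the first two lemmas $G$ is any finite group and $x\in G$ is picky.

\begin{lem}\label{lem:basic}
\begin{enumerate}[\rm(a)]
\item If $R$ is an $\ell$-subgroup containing $x$, then $N_G(R)\le N$. So
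$N_G(R)$ and $C_G(x)=C_N(x)$ have normal Sylow $\ell$-subgroups.
\item The element $x$ is picky in every subgroup containing it, and $x^g\in N$
implies $g\in N$. So $x$ is rational in $N$ if it is rational in $G$.
\item For $\chi\in\Irr(G)$, we have $\chi(x)_\ell=1$ if and only if
$\ell\nmid\chi(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from the uniqueness of $P$. For (c), note that
$\chi(x)\equiv\chi(1)$ modulo the only prime above $\ell$ in the cyclotomic
field of order $|x|$.
\end{proof}

\begin{lem}[see {\cite[Prop.~4.5]{M26}}]\label{lem:ab}
If $P$ is abelian, then $\Irr^x(G)=\Irr_{\ell'}(G)$ and
$\Irr^x(N)=\Irr_{\ell'}(N)$. If also $x$ is rational, the Picky+ Conjecture
holds at $x$.
\end{lem}

\begin{proof}
If $\chi(x)\ne0$, then $x$ lies in a defect group of the block of $\chi$. Defect
groups are intersections of two Sylow subgroups, so this one is $P$. Blocks with
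abelian defect groups have only characters of height zero \cite{KM13}, whence
$\ell\nmid\chi(1)$. The same holds for $N$. The rest follows from
Lemma~\ref{lem:basic} and the McKay theorem.
\end{proof}

\subsection{The setting}
From now on $G=\bG^F$ is as in the introduction, with parameter $q$ (irrational
for Suzuki and Ree groups), and $\ell\ne p$. We write $X=\bX^F$ for $F$-stable
groups, use a star for duals, and follow \cite{GM20}. Centralisers of semisimple
elements of $\bG$ are connected. We often use the following formula
\cite[Cor.~3.3.13]{GM20}: if an $F$-stable Levi subgroup $\bK$ contains the
connected centraliser of the semisimple part of $g\in K$, then
\begin{equation}\label{eq:curtis}
\chi(g)=\sR_\bK^\bG(\chi)(g).
\end{equation}
Call $(q,\ell)$ \emph{small} if $q=2$ and $\ell=3$, or $q^2=2$ and $\ell\le5$.

\begin{lem}\label{lem:closed}
Let $\ell$ be odd and $(q,\ell)$ not small. Let $\bX$ be an $F$-stable connected
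reductive subgroup of maximal rank in $\bG$ or $\bG^*$. If $X$ has a normal Sylow
$\ell$-subgroup, then $\ell\nmid|[\bX,\bX]^F|$, and that subgroup lies in
$Z^\circ(\bX)$.
\end{lem}

\begin{proof}
We have $|X|=|Z^\circ(\bX)^F|\,|[\bX,\bX]^F|$. If $\ell$ divides the second
factor, it divides $|Y/Z(Y)|$ for the finite simply connected group $Y$ attached
to some $F$-orbit of simple factors of $\bX$. As a section of $X$, the group
$Y/Z(Y)$ has a normal Sylow $\ell$-subgroup. This forces $Y=\SL_2(2)$ or
$\SU_3(2)$ with $\ell=3$, or $Y=\tw2B_2(2)$ with $\ell=5$.
\end{proof}

Until Proposition~\ref{prop:ab}, let $\ell$ be odd, $P\ne1$ abelian and
$(q,\ell)$ not small. Then $\ell$ is good for $\bG$ and prime to $|Z(G)|$, by
\cite[Lemma~2.1, Prop.~2.2]{Ma14}; for Suzuki and Ree groups this holds because
$\ell\ge5$. Hence in $\bG$, $\bG^*$ and their $F$-stable Levi subgroups, the
connected centraliser of an $\ell$-subgroup of a rational torus is a Levi
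subgroup containing all rational points of the centraliser
\cite[Prop.~13.16]{CE04}.

Put $\bL:=C_\bG(x)$. By Lemmas~\ref{lem:basic} and~\ref{lem:closed},
$P\le Z^\circ(\bL)$. So $\bL=C_\bG(P)$ and $N=N_G(\bL)$.

The Sylow $\ell$-subgroup $P^*$ of $Z^\circ(\bL^*)^F$ has order $|P|$, so it is a
Sylow subgroup of $G^*$. Let $\bK\ge\bL$ be dual to $\bK^*:=C^\circ_{\bG^*}(P^*)$.
By Lemma~\ref{lem:closed}, $|P|$ divides $|Z^\circ(\bK^*)^F|=|Z^\circ(\bK)^F|$.
Thus $P$ is central in $\bK$, and $\bK=\bL$. Consequently
$N^*:=N_{G^*}(P^*)=N_{G^*}(\bL^*)$.

Duality identifies $N^*/L^*$ with $N/L$ and, equivariantly, $P^*$ with $\Irr(P)$.
By Burnside's fusion lemma, the classes of $\ell$-elements of $G^*$ therefore
correspond to the $N$-orbits on $\Irr(P)$. Suppose that $t\in P^*$ corresponds to
$\la\in\Irr(P)$. Let $\bG(\la)\ge\bL$ be the Levi subgroup dual to
$C^\circ_{\bG^*}(t)$, so that
\begin{equation}\label{eq:stab}
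N_\la=N\cap G(\la).
\end{equation}
Let $\cE_\la(G)$ be the set of characters of $\ell'$-degree in the Lusztig series
whose labels have $\ell$-part conjugate to $t$. As $\la$ runs over orbit
representatives, the sets $\cE_\la(G)$ partition $\Irr^x(G)$, and the sets
$\Irr(N\mid\la)$ partition $\Irr^x(N)$.

\subsection{Values and multiplicities}

\begin{lem}\label{lem:val}
If $\chi\in\cE_\la(G)$ and $\psi\in\Irr(N\mid\la)$, then
$\QQ(\chi(x))=\QQ(\psi(x))$.
\end{lem}

\begin{proof}
Put $\sigma:=\sum_{n\in N}\la(x^n)$. By Clifford's theorem,
$\psi(x)\in\QQ\sigma$. Lusztig restriction respects series
\cite[Prop.~3.3.20]{GM20}, so each constituent of $\sR_\bL^\bG(\chi)$ restricts
to $P$ as a multiple of an $N$-conjugate of $\la$. By \eqref{eq:curtis},
$\chi(x)=\sR_\bL^\bG(\chi)(x^n)$ for every $n\in N$. Averaging over $n$ gives
$\chi(x)\in\QQ\sigma$. Both values are non-zero by Lemma~\ref{lem:ab}.
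\end{proof}

The next proof uses the decomposition of $\Irr(G)$ that underlies the basic set
theorem of Geck and Hiss \cite{GH91}.

\begin{lem}\label{lem:count}
We have $|\cE_\la(G)|=|\Irr(N\mid\la)|$ for all $\la\in\Irr(P)$.
\end{lem}

\begin{proof}
The notation above applies to every $F$-stable Levi subgroup $\bH\ge\bL$, with
$N\cap H$ in place of $N$. Put
\[\delta(\bH):=|\cE_1(H)|-|\Irr((N\cap H)/P)|.\]
Let $\hat t$ be the linear character of $H(\la)$ defined by $t$. By Lusztig's
theorem \cite[Thm~3.3.22]{GM20}, the map
$\rho\mapsto\pm R_{\bH(\la)}^\bH(\hat t\rho)$ is a bijection from the characters
of $H(\la)$ with $\ell'$-labels onto those of $H$ whose labels have $\ell$-part
conjugate to $t$. It multiplies degrees by the $\ell'$-number
$|H:H(\la)|_{p'}$. So $|\cE_\la(H)|=|\cE_1(H(\la))|$.

Locally, $\la$ extends to its stabiliser $N\cap H(\la)$, which splits over $P$.
Thus $|\Irr(N\cap H\mid\la)|=|\Irr((N\cap H(\la))/P)|$, and
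\begin{equation}\label{eq:delta}
|\cE_\la(H)|-|\Irr(N\cap H\mid\la)|=\delta(\bH(\la)).
\end{equation}
Sum over the $(N\cap H)$-orbits on $\Irr(P)$. The McKay equality for $H$ gives
$\sum_\la\delta(\bH(\la))=0$. By induction on $\dim\bH$, the terms with
$\bH(\la)\ne\bH$ vanish. The others all equal $\delta(\bH)$, and $\la=1$ is among
them. So $\delta(\bH)=0$ for all $\bH$, and \eqref{eq:delta} gives the claim.
\end{proof}

\begin{prop}\label{prop:ab}
Theorem~\ref{thm:odd} holds when $P$ is abelian.
\end{prop}

\begin{proof}
We may assume $P\ne1$. If $(q,\ell)$ is not small, take any bijections
$\cE_\la(G)\to\Irr(N\mid\la)$ and apply Lemmas~\ref{lem:val} and
\ref{lem:basic}(c).

If it is small, we show that $x$ is rational and apply Lemma~\ref{lem:ab}. For
$q^2=2$ we have $\ell=5$, and $\tw2B_2(2)$ and $\tw2F_4(2)$ have one class of
non-trivial $5$-elements. For $q=2$ the group is split, since the twisted groups
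contain $\SU_3(2)$, whose Sylow $3$-subgroups are non-abelian. Then $F$ squares
the elements of a split torus, so $x$ is conjugate to $x^2$. As $2$ is a
primitive root modulo every power of $3$, the element $x$ is rational.
\end{proof}

\section{Normalisers of Sylow tori for $\ell\le3$}\label{sec:tori}

Let $F$ be a Frobenius map and $\ell\le3$. Define $\eps=\pm1$ by
$q\equiv\eps\pmod3$ if $\ell=3$, and by $q\equiv\eps\pmod4$ if $\ell=2$. Put $d=1$
if $\eps=1$ and $d=2$ otherwise. Let $\bS$ be a Sylow $d$-torus. Then
$\bL:=C_\bG(\bS)$ is a maximal torus. Put $M:=N_G(\bS)$ and $W:=M/L$, an
irreducible Weyl group.

Call a $d$-split Levi subgroup $\bH\ge\bL$ \emph{admissible} if $[\bH,\bH]$ is a
direct product of $r\ge0$ $F$-stable copies of $\SL_2$. Then $\bL$ meets each copy
in a torus of order $q-\eps$. Let $\bT$ be an $F$-stable maximal torus of $\bH$
meeting each copy in a torus of order $q+\eps$. Put
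$H':=[\bH,\bH]^F=\SL_2(q)^r$, and let $w\in W$ be the product of the $r$
reflections of $\bH$. For $r=0$ we have $\bT=\bL$ and $w=1$.

The map below is that of Malle \cite{Ma07} in the case of a torus; see also
\cite{Fe26}. What we add is property \eqref{eq:mean}.

\begin{prop}\label{prop:tori}
There is an injection $\psi\mapsto\pm\chi_\psi$ from $\Irr(M)$ to $\Irr(G)$,
preserving central characters and $\ell$-parts of degrees, with signs chosen so
that the following holds. If $\bH$ is admissible, and $t\in T$ and $m\in Lw$
satisfy $tH'=mH'$, then
\begin{equation}\label{eq:mean}
\text{mean of }\sR_\bT^\bG(\chi_\psi)\text{ on }t(T\cap H')
\ =\ \text{mean of }\psi\text{ on }m(L\cap H').
\end{equation}
\end{prop}

\begin{proof}
Expand both sides in the characters $\la$ of the abelian group
$H/H'\cong T/(T\cap H')\cong L/(L\cap H')$. Then \eqref{eq:mean} becomes
\begin{equation}\label{eq:four}
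\langle\chi_\psi,R_\bT^\bG(\la)\rangle
=\frac1{|L|}\sum_{g\in Lw}\psi(g)\overline{\la(g)}\qquad\text{for all }\la.
\end{equation}
Fix $\theta\in\Irr(L)$, with dual element $s\in L^*$. We map $\Irr(M\mid\theta)$
into $\cE(G,s)$. Since $N_{G^*}(\bS^*)$ controls fusion in $L^*$
\cite[Prop.~5.11]{Ma07}, different $M$-orbits give different series, and both
sides of \eqref{eq:four} vanish unless $\la|_L$ is $M$-conjugate to $\theta$. So we
need only consider pairs $(\bH,\la)$ with $\la|_L=\theta$.

Put $\bC:=C^\circ_{\bG^*}(s)$, so that $\bH^*\le\bC$ for these pairs. The
reflection group $W^\circ:=N_C(\bL^*)/L^*$ is normal in $W_\theta$. We have
$W_\theta=W^\circ\rtimes A$, where the chamber stabiliser $A\cong C_{G^*}(s)/C$ is
abelian.

\emph{The global side.} By \cite[Thm~3.2]{BMM93} there is a bijection with signs
$I$ from $\Irr(W^\circ)$ to the constituents of $R_{\bL^*}^\bC(1)$. Together with
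its analogues for $d$-split Levi subgroups, it turns induction into Lusztig
induction. It can be chosen $A$-equivariant \cite[Thm~3.4]{CS13}. After twisting
by a linear character we have $I(1)=1$. Then $I(\Ind_{W_\bK}^{W^\circ}1)=R_\bK^\bC(1)$
for each $d$-split Levi subgroup $\bK\ge\bL^*$ of $\bC$, with relative Weyl group
$W_\bK$.

In $\SL_2(q)$ we have $R_\bT(1)=2\cdot1-R_\bL(1)$. In its Weyl group,
$2\cdot1-\Ind1$ is twice the characteristic function of the reflection.
Multiplying over the $r$ factors gives
$\langle I(\eta),R_{\bT^*}^\bC(1)\rangle=\eta(w)$ for $\eta\in\Irr(W^\circ)$.
Jordan decomposition \cite[Prop.~5.1]{Lu88} now attaches to each $A$-orbit
$\cO\subseteq\Irr(W^\circ)$ exactly $|A|/|\cO|$ signed irreducible characters
$\chi$ in $\cE(G,s)$, with
\[\langle\chi,R_\bT^\bG(\la)\rangle=\sum_{\eta\in\cO}\eta(w),\qquad
\chi(1)=\pm|G^*:C_{G^*}(s)|_{p'}\sum_{\eta\in\cO}I(\eta)(1).\]

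The degree is the value at $q$ of a polynomial $D$, a rational multiple of a
product of cyclotomic polynomials and a power of the variable. At $\eps$, the
polynomials for $|G^*:C|_{p'}$ and $I(\eta)(1)$ take the values $\pm|W:W^\circ|$
and $\pm\eta(1)$; see \cite[\S5]{BMM93}. Hence
$D(\eps)=\pm|W:W_\theta|\sum_\cO\eta(1)$. In particular $\Phi_d\nmid D$. As
$\Phi_e(q)_\ell=\Phi_e(\eps)_\ell$ for all $e\ne d$, we get
$\chi(1)_\ell=D(\eps)_\ell$.

\emph{The local side.} By Sp\"ath \cite{Sp09,Sp10}, $\theta$ has an extension
$\hat\theta$ to $M_\theta$. If a reflection of $W^\circ$ comes from an admissible
subgroup with $r=1$, then $\hat\theta$ takes a constant value $\pm1$ on its
representatives in $\SL_2(q)$. Give all other reflections the value $1$. These
signs are $W_\theta$-invariant, so they define an invariant linear character
$\kappa$ of the Coxeter group $W^\circ$. By construction,
$\hat\theta=\kappa(w)\la$ on $Lw$.

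Each character of $W^\circ$ extends to its stabiliser in $W_\theta$. Indeed, $A$
acts through a product of wreath products of the diagram automorphism groups of
the irreducible factors, and the latter groups have cyclic Sylow subgroups. So
for each $\cO$ there are $|A|/|\cO|$ characters $\xi\in\Irr(W_\theta)$ that
restrict to $\kappa\sum_\cO\eta$. The characters
$\psi=\Ind_{M_\theta}^M(\hat\theta\xi)$ make up $\Irr(M\mid\theta)$, and
$\psi(1)=\pm D(\eps)$. The right side of \eqref{eq:four} sees only the
$\theta$-isotypic part $\hat\theta\xi$ of $\psi$, so it equals
$\kappa(w)\xi(w)=\sum_\cO\eta(w)$.

Any matching of the characters $\psi$ and $\chi$ belonging to the same $\cO$ now
has the required properties. Both lie over $\theta|_{Z(G)}$.
\end{proof}

The \emph{profile} of a group $X$ at $x$ is the multiset of pairs
$(\chi(1)_\ell,\{\pm\chi(x)\})$ for $\chi\in\Irr^x(X)$. The Strong Picky Conjecture
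says that $G$ and $N$ have the same profile.

\begin{cor}\label{cor:tori}
Let $\bH$ be admissible and $x\in Lw$, with $C_\bG(x)=\bT$ and $T\le M$. If $r=0$,
or if $q=3$ and $\ell=2$, then $G$ and $M$ have the same profile at $x$.
\end{cor}

\begin{proof}
Let $q=3$. Then $M$ meets each factor $\SL_2(3)$ in a group $Q_8$, in which $x$
centralises only $\pm1$. So the conjugates of $x$ under $Q_8^r$ fill the coset
$x(L\cap H')$, which contains $x(T\cap H')$. Thus in both cases of the statement,
\eqref{eq:curtis} and \eqref{eq:mean} give $\chi_\psi(x)=\psi(x)$. Since
$\sum_\psi|\psi(x)|^2=|C_M(x)|=|C_G(x)|$, all other irreducible characters of $G$
vanish at $x$.
\end{proof}

\section{Picky $3$-elements}\label{sec:3}

\begin{thm}[Malle, {\cite[Thms~5.9--5.11]{Ma25}}]\label{thm:list}
Let $\ell\ne p$ be odd. If $G$ has a picky $\ell$-element and $P$ is non-abelian,
then $\ell=3$ and $G$ is one of
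\begin{enumerate}[\rm(1)]
\item $\SU_3(2)$, $\SL_3(4)$, $G_2(2)$, $\SU_3(8)$, $G_2(8)$, $\tw3D_4(2)$;
\item $\Sp_6(2)$, $\Sp_8(2)$, $\Sp_{10}(2)$, $\Omega_8^\pm(2)$,
$\Omega_{10}^\pm(2)$, $\Omega_{12}^-(2)$, $F_4(2)$;
\item $\SU_n(2)$ with $4\le n\le8$.
\end{enumerate}
\end{thm}

Apart from the first three groups, we have $d=2$ and may assume $N\le M$
\cite[Thm~5.14]{Ma07}. Moreover $L$ is a $3$-group, so $N$ is the preimage of a
Sylow $3$-normaliser of $W$. In (2) and (3), the Sylow $3$-subgroups of $W$ are
not normal, so no conjugate of $x$ lies in $L$, by Lemma~\ref{lem:basic}(a). We
write $\omega$ for a primitive cube root of unity.

\subsection{The groups in (1)}

\begin{lem}\label{lem:rank2}
The Picky+ Conjecture holds at $\ell=3$ for the groups in {\rm(1)}.
\end{lem}

\begin{proof}
For $\SU_3(2)$ we have $N=G$.

In $\SL_3(4)$, the group $P$ is extraspecial and $x$ is not central. So $x$ is
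conjugate in $P$ to all of $xZ(G)$, and only characters trivial on $Z(G)$ are
non-zero at $x$. Now Lemma~\ref{lem:ab} applies to $\PSL_3(4)$, which has abelian
Sylow $3$-subgroups and one class of non-trivial $3$-elements.

In $G_2(2)$ both classes of non-trivial $3$-elements are rational. The characters
of degree divisible by $3$ vanish on one class. On the other, which meets $Z(P)$,
their non-zero values are $\pm3$ or $6$, taken by five characters of degrees
$6,6,21,21,42$ \cite{Atlas}. In $N=\SU_3(2).2$, the characters of degree divisible
by $3$ have degrees $6,6,6,6,12$. They vanish on $P\setminus Z(P)$ and take the
values $-3$ or $-6$ on $Z(P)\setminus\{1\}$. The McKay equality does the rest.

For $\SU_3(8)$ and $G_2(8)$ we have $N=M$. By Lemma~\ref{lem:closed}, $C_\bG(x)$ is
a torus. Its rational points lie in the $\{2,3\}$-group $M$, so of the possible
orders $49,57,63,73,81$ they have the last. Thus we may assume $C_\bG(x)=\bL$ and
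apply Corollary~\ref{cor:tori} with $r=0$.

Finally let $G=\tw3D_4(2)$, where again $N=M$. We use the classes and tori in
\cite{DM87}. Centralisers of elements of order $3$ have no normal Sylow
$3$-subgroup, so $|x|=9$. Then $C_\bG(x)$ is admissible with $r=1$, and
$C_G(x)=\langle x\rangle\times\SL_2(2)$. We may identify $L$ with
$\ZZ[\omega]/(\sqrt{-3})^3$, where $x$ is the class of $1$. The group $W$ is
generated by multiplication by $-\omega$ and by an involution $u\in\SL_2(2)$
acting as complex conjugation.

Every class function $f$ on $\SL_2(2)$ satisfies
$2f(1)=3\,\sR_\bT f(1)-\sR_\bL f(1)$. So \eqref{eq:curtis} and \eqref{eq:mean} give
\[\chi_\psi(x)=\tfrac12\big(3\psi(xu)-\psi(x)\big).\]
By orthogonality in $M$, the absolute squares of these numbers sum to
$(9\cdot18+54)/4=|C_G(x)|$. Hence all other characters vanish at $x$. Let $\psi$ lie
over $\theta\in\Irr(L)$. There are three cases.

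If $\theta$ is fixed by $\omega$, then $\psi$ and $\chi_\psi$ have $3'$-degree. Their
values at $x$ are rational, because $x$ and $xu$ are real and $\psi$ factors
through a group of exponent $6$.

If $\theta$ has order $3$ and is not fixed by $\omega$, then $\psi(x)$ is the sum of
$\theta$ over the units of $\ZZ[\omega]/(3)$, which is $0$. No conjugate of $\theta$
is fixed by $u$, so $\psi(xu)=0$ and $\chi_\psi(x)=0$.

If $\theta$ has order $9$, we may take it fixed by $u$. Put
$c_j:=\theta(x)^j+\theta(x)^{-j}$, so that $c_1+c_2+c_4=0$. Then
$\psi(x)=c_1+2c_4=c_4-c_2$ and $\psi(xu)=\pm c_1$. So $\chi_\psi(x)$ is $c_1-c_4$ or
$c_2-c_1$, a Galois conjugate of $\psi(x)$ in an abelian field.
\end{proof}

\subsection{The groups in (2)}
Here we bound $k_0$ by the orthogonality relations, as in Brauer's method of
contributions \cite{Br68}, and find that the bound is attained.

\begin{lem}\label{lem:class}
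The Picky+ Conjecture holds at $\ell=3$ for the classical groups in {\rm(2)}.
\end{lem}

\begin{proof}
Let $V$ be the natural module. If $x^3=1$, then $x$ lies in a conjugate of $L$. So
$x$ has an eigenvalue of order $9$, which is not repeated because $C_G(x)$ does not
involve $\SL_2(8)$. Thus $V=V_1\perp V_2$ and $x=yz$, where $y$ has order $9$ and acts
irreducibly on the $6$-space $V_1$, and $z$ is picky in $K:=\Sp(V_2)$ or
$\Omega(V_2)$. The group $K$ is one of
\[1,\quad C_3,\quad\fS_3,\quad\fS_3\times\fS_3,\quad\fA_5,\quad\fS_6,\quad\fA_8.\]
It has abelian Sylow $3$-subgroups and no element of order $9$. Let $K_0\le K$ be
the Sylow normaliser containing $z$.

The group $N$ preserves $V_1=[V,P']$. It follows that $N=(B\times K_0).2$, where
$B=C_3\wr\fS_3$ acts on $V_1$ and contains an element conjugating $y$ to $y^4$. The
outer coset contains an element $t$ inverting $y$. On $V_2$ it acts trivially in
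the symplectic case, and as an element of $\GO(V_2)\setminus K$ otherwise.

Let $(X,Y)$ be $(G,K)$ or $(N,K_0)$. For $\chi\in\Irr(X)$ and $g\in Y$ write
\[\chi(yg)=\sum_{\rho\in\Irr(Y)}a_{\chi\rho}\,\rho(g).\]
The conjugacies just mentioned give $a_{\chi\rho}\in\ZZ[\omega]$ and
$a_{\chi\rho^t}=\overline{a_{\chi\rho}}$. An element of $X$ conjugating $yg$ to $yg'$
preserves $V_1$, so it lies in $C_X(y)=\langle y\rangle\times Y$. Therefore the
orthogonality relations give
\begin{equation}\label{eq:col}
\sum_\chi a_{\chi\rho}\overline{a_{\chi\rho'}}=9\,\delta_{\rho\rho'}.
\end{equation}
If $3\nmid\chi(1)$, then $\chi(y)$ is prime to $3$, so $a_{\chi\rho}\ne0$ for some
$\rho\in\Irr_{3'}(Y)$. Hence $k_0(X)\le9\,o(Y)$, where $o(Y)$ is the number of
$t$-orbits on $\Irr_{3'}(Y)$.

We claim that equality holds. The group $B$ has nine characters of $3'$-degree,
three of them fixed by $t$. If $t$ has $a$ fixed points and $b$ orbits of length
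$2$ on $\Irr(K_0)$, then
\[k_0(N)=2\cdot3a+\tfrac12\big(9(a+2b)-3a\big)=9(a+b).\]
The McKay theorem gives $k_0(G)=k_0(N)$. It also gives $o(K)=o(K_0)$, since
$o(Y)=k_0(Y)$ in the symplectic case and $3\,o(Y)=k_0(Y)+k_0(Y.2)$ in the orthogonal
case. This proves the claim.

So for each orbit on $\Irr_{3'}(Y)$, exactly nine characters $\chi$ have non-zero
coefficients, and these coefficients are units. These sets of nine partition
$\Irr_{3'}(X)$. All other $\rho$ vanish at $z$ by Lemma~\ref{lem:ab}, and so
$\Irr^x(X)=\Irr_{3'}(X)$.

If $K$ is $\fA_5$, $\fS_6$ or $\fA_8$, then $x$ is rational and we are done.
Otherwise $K=K_0$. An orbit $\{\rho\}$ then contributes the value $\pm\rho(z)$ nine
times. An orbit $\{\rho,\rho^t\}$ contributes nine values
$a\rho(z)+\bar a\rho^t(z)$, where $\sum a^2=0$ by \eqref{eq:col}. Up to sign, $a$
thus takes each of the values $1,\omega,\omega^2$ three times. So $G$ and $N$ have the
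same profile.
\end{proof}

\begin{lem}\label{lem:F4}
The Picky+ Conjecture holds at $\ell=3$ for $F_4(2)$.
\end{lem}

\begin{proof}
Elements of order $3$ in a split torus are inverted by $F$, so every element of
order $3$ is conjugate into $L$. Hence $|x|=9$ and
$C_G(x)=\langle x\rangle\times\fS_3$ \cite{Sh74}. Let $u$ be an involution in this
centraliser. As in Proposition~\ref{prop:ab}, $x$ is rational, and then so is $xu$.
For an irreducible character $\chi$ of $G$ or of $N$ we have
$\chi(x)\equiv\chi(xu)\pmod2$. So $(\chi(x)^2+3\chi(xu)^2)/4$ is a non-negative
integer. In each group these integers sum to $(54+3\cdot18)/4=27$, so at most $27$
characters are non-zero at $x$.

On the other hand $N=L\rtimes(W(A_2)\times W(\tilde A_2)\times\langle-1\rangle)$,
and $L$ is the coroot lattice modulo $3$. The coroots of $A_2\tilde A_2$ span a
sublattice of index $3$, so $N$ maps onto $\fS_3^3$. Therefore
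$k_0(G)=k_0(N)\ge27$, and $\Irr^x=\Irr_{3'}$ in both groups.
\end{proof}

\subsection{The groups in (3)}

\begin{lem}\label{lem:unit}
The Strong Picky Conjecture holds at $\ell=3$ for $\SU_n(2)$, $4\le n\le8$.
\end{lem}

\begin{proof}
Write $n=3k+j$ with $0\le j\le2$. Let $E:=\GU_3(2)$, with monomial subgroup
$B=C_3\wr\fS_3$, and put
\[\tilde N:=(B\wr\fS_k)\times\GU_j(2)\ \le\ X:=(E\wr\fS_k)\times\GU_j(2)
\ \le\ \tilde G:=\GU_n(2).\]
Then $N=\tilde N\cap G$. As before, no eigenvalue of $x$ of order $9$ is repeated.
If $m$ eigenvalues have order at most $3$, then $\fS_m$ normalises a $3$-subgroup of
$G$ containing $x$, so $m\le3$. We may thus take $x=(y,z)$ if $k=1$, and
$x=(y,e,z)$ if $k=2$. Here $z\in\GU_j(2)$ and $y\in B$ has order $9$. Either $e\in B$
has order $9$ and no eigenvalue in common with $y$, or $n=6$ and $e$ is diagonal.
In all cases $\det y\ne1\ne\det e$.

\emph{From $X$ to $\tilde N$.} The group $O:=O_3(E)$ is extraspecial of order $27$,
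with $E/O\cong\SL_2(3)$ and $B/O\cong C_6$. Let $g\in B\setminus O$ be a $3$-element,
such as $y$ or $e$. It is picky in $E$.

The non-trivial linear characters of $O$ form one $E$-orbit. Two of them are fixed
by $g$. These two are conjugate in $B$ and have the same stabiliser in $E$ as in
$B$. So Clifford induction matches the characters above them, with equal values
at $g$. The three remaining characters of $O$ extend to $E$. On elements of order
$3$, one character of $\SL_2(3)$ vanishes, and the other six agree up to sign with
those of $C_6$.

Thus the characters of $E$ and of $B$ that do not vanish on all such $g$ are in
bijection. The bijection preserves values up to a sign independent of $g$. It also
preserves the $3$-parts of the degrees, which are $1$ or $3$. (This is an easy case
of \cite{MNR}.) Since $x$ lies in the base group, $X$ and $\tilde N$ have the same
profile.

\emph{From $\tilde G$ to $X$.} By \cite{LS77}, $\Irr(\tilde G)$ consists up to sign
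of functions $\chi^\Lambda$, on which Lusztig induction is multiplication of Schur
functions. The label $\Lambda$ is a family of partitions, including one for each
character $\zeta$ of $\GU_1(2)=C_3$. If $g$ has no eigenvalue in common with $y$,
then \eqref{eq:curtis} gives the Murnaghan--Nakayama rule (compare \cite{FS82})
\[\chi^\Lambda(y,g)=\sum_\zeta\sum_h(-1)^{\operatorname{leg}(h)}\zeta(\det y)\,
\chi^{\Lambda\setminus h}(g),\]
where $h$ runs over the rim $3$-hooks of $\Lambda(\zeta)$. The characters $\theta$ of
$\langle y\rangle$ of order $9$ do not contribute, because
$\theta(y)+\theta(y^4)+\theta(y^7)=0$.

Multiplying each $\chi^\Lambda$ by the $3$-signs of the partitions $\Lambda(\zeta)$
removes the signs from this rule. For $n=3$ we get nine signed characters $\beta$ of
$E$ of weight one, with $\beta(y)=\zeta(\det y)$; all other characters of $E$ vanish
at $y$. In general, $\Lambda$ is determined by the signed character $\gamma$ of its
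$3$-core and by its $3$-quotient, a family of partitions indexed by the nine
$\beta$. Removing a hook deletes a box from the quotient. So the possible non-zero
values $\chi^\Lambda(x)$ are as follows.
\begin{itemize}
\item Weight $1$, $k=1$: the values $\beta(y)\gamma(z)$.
\item Weight $2$: the values $(\beta(y)\beta'(e)+\beta'(y)\beta(e))\gamma(z)$ for
$\beta\ne\beta'$, and twice each value $\beta(y)\beta(e)\gamma(z)$.
\item Weight $1$, $n=6$, $e$ diagonal: the values $\beta(y)\gamma(e)$, where $\gamma$
is a character of $E$ of weight $0$.
\end{itemize}
Up to sign, this is exactly the list of values of the irreducible characters of
$X$ that involve some $\beta$. The others vanish at $x$.

In the first two cases the character of $X$ has $3'$-degree, and so has
$\chi^\Lambda$ by Lemma~\ref{lem:basic}(c). In the third case let $\gamma(e)\ne0$. As
$\gamma(y)=0$, the previous step gives $\gamma(1)_3=3$. The characters of $E$ whose
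labels involve other partitions than the $\Lambda(\zeta)$ have degree $9$. So
$\Lambda$ consists of the $\Lambda(\zeta)$ alone, and $\chi^\Lambda(1)$ is, up to
sign and a power of $2$, equal to
$\prod_{i=1}^6((-2)^i-1)/\prod_h((-2)^{|h|}-1)$. Since $((-2)^i-1)_3=3\,i_3$, and
$3$ is the only hook length divisible by $3$, we get $\chi^\Lambda(1)_3=3$. Hence
$\tilde G$ and $X$ have the same profile.

\emph{Descent.} An element of $\tilde N$ with determinant $\ne1$ centralises $x$. So
the constituents of a restriction to $G$, or to $N$, all take the same value at
$x$. Each character listed above involves one or two of the $\beta$, and tensoring
with $\det$ permutes the $\beta$ freely. These characters therefore restrict
irreducibly, three at a time. So the profiles of $G$ and $N$ are those of $\tilde G$
and $\tilde N$ with all multiplicities divided by $3$.
\end{proof}

Theorem~\ref{thm:odd} follows from Proposition~\ref{prop:ab},
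Theorem~\ref{thm:list} and Lemmas~\ref{lem:rank2}--\ref{lem:unit}.

\section{Picky $2$-elements}\label{sec:2}

Now $\ell=2$ and $p$ is odd.

\subsection{The generic case}
Assume that $F$ is a Frobenius map, and that $G$ is not $\Sp_{2n}(q)$ with $n\ge1$
and $q\equiv\pm3\pmod8$. Then $M$ contains a Sylow $2$-normaliser
\cite[Thm~5.19]{Ma07}, and every odd prime divisor of $|N|$ divides $q^2-1$
\cite{Ko05}. The first step of the next proof is taken from
\cite[Lemma~3.2]{MSF}.

\begin{lem}\label{lem:shape}
For a suitable $\bS$ we have $N\le M$, and there is an admissible $\bH$ with
$x\in Lw$ and $C_\bG(x)=\bT$. Either $r=0$ and $N=M$, or $q=3$, $N=P$ and $L$ is a
$2$-group.
\end{lem}

\begin{proof}
As $p\nmid|N|$, the centraliser $\bT:=C_\bG(x)$ is a torus. By Zsigmondy's theorem
its order polynomial involves only $\Phi_1$ and $\Phi_2$. Let $\bH$ be the
centraliser of the Sylow $d$-torus of $\bT$.

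Then $F$ acts on the roots of $\bH$ as the scalar $-\eps q$. So
$\alpha(x)^{q+\eps}=1$ for each root $\alpha$ of $\bH$. Since $q+\eps\equiv2\pmod4$
and $x$ is a regular $2$-element, $\alpha(x)=-1$. Hence no sum of two roots of $\bH$
is a root. So $[\bH,\bH]$ is a product of $F$-stable copies of $\SL_2$, each meeting
$\bT$ in a torus of order $q+\eps$.

The Sylow $d$-tori of $\bH$ are Sylow $d$-tori of $\bG$. Their number,
$(q(q+\eps)/2)^r$, is odd, so $x$ normalises one of them, which we take as $\bS$. Now
$x\in M$, so $P\le M$ and $N\le M$. In each factor, $x$ normalises the torus cut out
by $\bL$ without centralising it, so $x\in Lw$.

If $r=0$, then $x\in O_2(L)$, and $N=M$ by Lemma~\ref{lem:basic}(a). If $r>0$, then
$T\le M$ shows that $q+\eps$ divides $|M\cap\SL_2(q)|=2(q-\eps)$. This forces $q=3$.
Then $N$ is a $2$-group. So is $L$, since $Z^\circ(\bH)\le\bT$ and hence the order
polynomial of $\bL$ involves only $\Phi_1$ and $\Phi_2$.
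\end{proof}

\begin{lem}\label{lem:S3}
Let $R\unlhd X$ with $X/R\cong\fS_3$, and let $x\in X\setminus R$ be a $2$-element.
Then $X$ and $Y:=R\langle x\rangle$ have the same profile at $x$.
\end{lem}

\begin{proof}
A character that is non-zero at $x$ lies over a $Y$-invariant $\theta\in\Irr(R)$. If
$X_\theta=Y$, then $\theta$ is the only $Y$-invariant member of its orbit. Induction
from $Y$ is then a bijection above $\theta$, which triples degrees and preserves the
value at $x$. If $X_\theta=X$, then $\theta$ extends to $X$. Its two extensions
restrict to the two characters of $Y$ above $\theta$, and the third character of $X$
above $\theta$ vanishes at $x$.
\end{proof}

\begin{prop}\label{prop:gen2}
Theorem~\ref{thm:even} holds in the generic case.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:shape} and Corollary~\ref{cor:tori}, $G$ and $M$ have the same
profile. So we may assume $r>0$. Then $L$ and $N$ are $2$-groups, and by
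Lemma~\ref{lem:basic}(a) no element of order $3$ in $W$ normalises a $2$-subgroup
containing $w$.

This excludes the types $E_n$, in which every involution centraliser has order
divisible by $3$ \cite{Ca72}. It also excludes $W/O_2(W)\cong\fS_n$ with $n\ge5$.
Indeed, an element of $\fS_n$ of order at most $2$ either centralises a $3$-cycle, or
lies in a $2$-group $V_4\times\langle v\rangle$ normalised by one.

Hence $M/O_2(M)\cong W/O_2(W)$ is $1$, $\fS_3$ or $\fS_3\times\fS_3$, and $x$ projects
non-trivially to each factor $\fS_3$. At most two applications of
Lemma~\ref{lem:S3} lead from $M$ to $P=N$.
\end{proof}

\subsection{Symplectic and Ree groups}

\begin{prop}\label{prop:sp}
Theorem~\ref{thm:even} holds for $\Sp_{2n}(q)$ with $q\equiv\pm3\pmod8$, and for the
Ree groups.
\end{prop}

\begin{proof}
In $\tw2G_2(q^2)$, the element $x$ is an involution with centraliser
$C_2\times\PSL_2(q^2)$, so $q^2=3$. Here $P$ is abelian and $k_0(N)=8$. In both $G$ and
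$N$, the non-zero values at $x$ are eight odd integers whose squares sum to $24$. So
six are $\pm1$ and two are $\pm3$.

Let $G=\Sp_{2n}(q)$. By \cite{CF64,Ko05}, $N$ is a $\{2,3\}$-group. For $n=1,2,3$ it
is, respectively, $K:=\SL_2(3)$, the group $N_2:=(Q_8\wr C_2)\rtimes C_3$ with $C_3$
acting diagonally, and $N_2\times K$. Decompose the natural module as $V_0\perp V_1$
with $V_0=\ker(x^4-1)$, and let $z$ and $y$ be the components of $x$.

If $\dim V_0=2m$, then $z$ lies in a subgroup $Q_8^m$ normalised by $K\wr\fS_m$. So
$m\le1$ by Lemma~\ref{lem:basic}(a). If $m=1$, the centraliser of $z$ lies in $K$ and
has an element of order $q-\eps$. Then $q=3$, or $q=5$ and $|z|=4$.

The centraliser of $y$ is a product of groups $\GL_b(q^e)$ with $e$ even. As it is a
solvable $\{2,3\}$-group, $b=1$ and $e=2$. So if $V_1\ne0$, then $\dim V_1=4$ and
$|y|=8$, and the centraliser of $y$ is a cyclic subgroup of $N_2$ of order $q^2-1$. No
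element of order $3$ in $N_2$ centralises one of order $8$, so $q=3$.

For $\SL_2(3)$ we have $N=G$. For $\SL_2(5)$, for $\Sp_4(3)$, and for $\Sp_6(3)$ with
$|z|=4$, the element $x$ is rational and $|C_G(x)|=k_0(N)$; these numbers are $4$, $8$
and $32$. So in $G$ and in $N$, the characters of odd degree take the values $\pm1$ at
$x$ and all others vanish.

There remains $G=\Sp_6(3)$ with $z=\pm1$. As $y$ is conjugate to $-y$ in $\Sp_4(3)$, we
may assume $z=1$. The profile of $N=N_2\times K$ consists of eight copies of
$(\rho(1)_2,\{\pm\rho(1)\})$ for each $\rho\in\Irr(K)$. As in Lemma~\ref{lem:class},
write $\chi(yg)=\sum_\rho a_{\chi\rho}\rho(g)$ for $g\in K$. The columns of the integer
matrix $(a_{\chi\rho})$ are orthogonal of norm $8$. Only those $\rho$ occur which have
the same central sign as $\chi$.

The non-faithful $\rho$ are the four of odd degree. Each of the $32$ characters $\chi$
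of odd degree has a non-zero entry in their columns. So each has exactly one, equal
to $\pm1$, and no other $\chi$ has any. This accounts for the part of the profile with
$\rho(1)$ odd.

For faithful $\chi$ we have $\chi(y)=2a_\chi$, where $a_\chi$ is the sum of the other
three entries, and $\sum a_\chi^2=24$. We show that $|a_\chi|\le1$. One faithful
character of $K$ is $-R_{T_-}(\theta_4)$, and the other two sum to $R_{T_+}(\theta_2)$.
Here $|T_\pm|=3\mp1$ and $\theta_i$ has order $i$. By \eqref{eq:curtis}, $a_\chi$ is
therefore a signed sum of the numbers
$\tau(y)\langle\chi,R^\bG(\tau\otimes\theta_i)\rangle$, for $i=2,4$ and
$\tau\in\Irr(\langle y\rangle)$. The terms with $\tau^2\ne1$ cancel, as $y$ is rational.

The four remaining Deligne--Lusztig characters lie in different series. Their labels
in $\SO_7(3)$ have connected centralisers $\SO_5\times\SO_2^\pm$, $\SO_6^+$ and
$\SO_4^+\times\SO_2^-$. In each of these, the corresponding unipotent
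Deligne--Lusztig character has norm $4$ and contains the trivial character once. So it
is a signed sum of four distinct characters. The component group fixes them, except
that in the last case it swaps two of opposite sign. Jordan decomposition now gives
$|a_\chi|\le1$.

So exactly $24$ faithful characters are non-zero at $y$, with values $\pm2$. Finally,
consider an irreducible character of $P=(Q_8\wr C_2)\times Q_8$ that is non-trivial on
$Z(G)$. Either it has degree $2$ and value $\pm2$ at $y$, or it has degree divisible by
$4$ and value $0$. Hence $\chi(1)\equiv\chi(y)\pmod4$ for faithful $\chi$, and these
$24$ characters have $\chi(1)_2=2$.
\end{proof}

Propositions~\ref{prop:gen2} and~\ref{prop:sp} prove Theorem~\ref{thm:even}.

\begin{proof}[Proof of Corollary~\ref{cor:quot}]
A picky element of $G/Z$ lifts to a picky element of $G$, and its Sylow normaliser is
$N/Z$. So it suffices to match the characters that are trivial on $Z$.

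In Lemma~\ref{lem:count}, $Z$ is an $\ell'$-group and Lusztig induction preserves
central characters. We may therefore count only characters trivial on $Z$, using the
McKay equality for the groups $H/Z$.

In every other case with $Z(G)\ne1$, our matching preserves central characters. For
Lemma~\ref{lem:unit}, this is because $\chi^\Lambda$ has the central character of its
core and each $\beta$ is trivial on $Z(E)$. Elsewhere it is immediate from the
construction.
\end{proof}

\begin{thebibliography}{BMM93}

\bibitem[Atlas]{Atlas} J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker,
R.~A. Wilson, \emph{Atlas of Finite Groups}. Oxford University Press, 1985.

\bibitem[Br68]{Br68} R. Brauer, On blocks and sections in finite groups II.
\emph{Amer. J. Math.} {\bf90} (1968).

\bibitem[BMM93]{BMM93} M. Brou\'e, G. Malle, J. Michel, Generic blocks of finite
reductive groups. \emph{Ast\'erisque} {\bf212} (1993).

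\bibitem[CE04]{CE04} M. Cabanes, M. Enguehard, \emph{Representation Theory of Finite
Reductive Groups}. Cambridge University Press, 2004.

\bibitem[CS13]{CS13} M. Cabanes, B. Sp\"ath, Equivariance and extendibility in finite
reductive groups with connected center. \emph{Math. Z.} {\bf275} (2013).

\bibitem[CS26]{CS26} M. Cabanes, B. Sp\"ath, The McKay Conjecture on character
degrees. \emph{Ann. of Math.} (2026).

\bibitem[Ca72]{Ca72} R.~W. Carter, Conjugacy classes in the Weyl group.
\emph{Compositio Math.} {\bf25} (1972).

\bibitem[CF64]{CF64} R.~W. Carter, P. Fong, The Sylow 2-subgroups of the finite
classical groups. \emph{J. Algebra} {\bf1} (1964).

\bibitem[DM87]{DM87} D.~I. Deriziotis, G.~O. Michler, Character table and blocks of
finite simple triality groups $\tw3D_4(q)$. \emph{Trans. Amer. Math. Soc.} {\bf303}
(1987).

\bibitem[Fe26]{Fe26} Z. Feng, On the number of $\ell$-regular conjugacy classes.
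arXiv:2609.32438.

\bibitem[FS82]{FS82} P. Fong, B. Srinivasan, The blocks of finite general linear and
unitary groups. \emph{Invent. Math.} {\bf69} (1982).

\bibitem[GH91]{GH91} M. Geck, G. Hiss, Basic sets of Brauer characters of finite groups
of Lie type. \emph{J. reine angew. Math.} {\bf418} (1991).

\bibitem[GM20]{GM20} M. Geck, G. Malle, \emph{The Character Theory of Finite Groups of
Lie Type: A Guided Tour}. Cambridge University Press, 2020.

\bibitem[KM13]{KM13} R. Kessar, G. Malle, Quasi-isolated blocks and Brauer's height
zero conjecture. \emph{Ann. of Math.} {\bf178} (2013).

\bibitem[Ko05]{Ko05} A.~S. Kondrat'ev, Normalizers of the Sylow 2-subgroups in finite
simple groups. \emph{Math. Notes} {\bf78} (2005).

\bibitem[Lu88]{Lu88} G. Lusztig, On the representations of reductive groups with
disconnected centre. \emph{Ast\'erisque} {\bf168} (1988).

\bibitem[LS77]{LS77} G. Lusztig, B. Srinivasan, The characters of the finite unitary
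groups. \emph{J. Algebra} {\bf49} (1977).

\bibitem[Ma07]{Ma07} G. Malle, Height 0 characters of finite groups of Lie type.
\emph{Represent. Theory} {\bf11} (2007).

\bibitem[Ma14]{Ma14} G. Malle, On the inductive Alperin--McKay and Alperin weight
conjecture for groups with abelian Sylow subgroups. \emph{J. Algebra} {\bf397} (2014).

\bibitem[Ma25]{Ma25} G. Malle, Picky elements, subnormalisers, and character
correspondences. \emph{Forum Math. Sigma} {\bf13} (2025).

\bibitem[MSF]{MSF} G. Malle, A.~A. Schaeffer Fry, The Picky Conjecture for groups of Lie
type in non-defining characteristic. arXiv:2510.18397.

\bibitem[MM]{MM} J. Mart\'inez Madrid, The Picky and Subnormalizer Conjectures for
symmetric groups. arXiv:2508.05180.

\bibitem[M26]{M26} A. Moret\'o, Alperin's Main Problem of Block Theory.
arXiv:2605.11988.

\bibitem[MNR]{MNR} A. Moret\'o, G. Navarro, N. Rizo, Character values of $p$-solvable
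groups on picky elements. arXiv:2506.11670.

\bibitem[Sh74]{Sh74} K. Shinoda, The conjugacy classes of Chevalley groups of type
$(F_4)$ over finite fields of characteristic 2. \emph{J. Fac. Sci. Univ. Tokyo}
{\bf21} (1974).

\bibitem[Sp09]{Sp09} B. Sp\"ath, The McKay conjecture for exceptional groups and odd
primes. \emph{Math. Z.} {\bf261} (2009).

\bibitem[Sp10]{Sp10} B. Sp\"ath, Sylow $d$-tori of classical groups and the McKay
conjecture I, II. \emph{J. Algebra} {\bf323} (2010).

\end{thebibliography}

\end{document}
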